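\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{void}[theorem]{}
\def\Irr{{\rm Irr}}\def\Lin{{\rm Lin}}\def\Ind{{\rm Ind}}\def\Res{{\rm Res}}
\def\End{{\rm End}}\def\Hom{{\rm Hom}}\def\Tr{{\rm Tr}}\def\tr{{\rm tr}}
\def\GL{{\rm GL}}\def\Sp{{\rm Sp}}
\def\O{\mathcal{O}}\def\FF{\mathcal{F}}\def\CC{\mathcal{C}}\def\LL{\mathcal{L}}
\def\F{\mathbb{F}}

\title{Lifts of Brauer characters in characteristic two\\ and a proof of Cossey's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

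\begin{abstract}
Let $\varphi$ be an irreducible Brauer character of a finite $p$-solvable group, with vertex $Q$. We prove that at most $|Q:[Q,Q]|$ ordinary characters lift $\varphi$, as conjectured by Cossey. The main case is $p=2$, where a lift can involve the character of degree $2$ of $Q_8$. We count such lifts by exchanging this character for the three nontrivial linear characters of $Q_8$.
\end{abstract}

\section{Introduction}

All groups below are finite. We fix a prime $p$ and a $p$-modular system $(K,\O,k)$, with $k$ algebraically closed and $K$ large enough for every group that occurs.

Let $\varphi$ be an irreducible Brauer character of a $p$-solvable group $G$, and let $Q$ be a vertex of the corresponding simple module. A \emph{lift} of $\varphi$ is a character $\chi\in\Irr(G)$ whose restriction $\chi^0$ to the $p$-regular elements is $\varphi$. By the Fong--Swan theorem, lifts exist. Cossey \cite{Co} showed that there are at most $|Q:[Q,Q]|$ of them when $|G|$ is odd, and conjectured the same bound for all $p$-solvable groups. Cossey, Lewis and Navarro \cite{CLN} proved it when $Q$ is normal and, in addition, $p$ is odd or $Q$ is abelian. Cossey and Lewis \cite{CL} proved it when $G$ is solvable, $p$ is odd and $Q$ is abelian. As far as we know, the case $p=2$ has remained open even for normal $Q$.

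The prime $2$ is different for a concrete reason. For odd $p$, a lemma of Navarro \cite{N11} implies that a lift has only linear constituents on a normal $p$-subgroup, which makes a bound by the number of linear characters of $Q$ plausible. For $p=2$ this fails. The Brauer character of degree $2$ of $\GL_2(3)$ has vertex $Q_8$ and three lifts, and two of them restrict to the irreducible character of degree $2$ of $Q_8$.

The same character is the obstruction in Huang's recent example \cite{H} of Morita equivalent blocks that are not globally isotypic. Huang compares an arbitrary isotypy with the isometries given by a canonical tensor factor, so that only signs and linear characters remain undetermined. He then tests these against three elements of $Q_8$ which are bound by a single relation. Our counting of lifts has a resemblance to both steps, although no theorem of \cite{H} is needed. We divide a lift by canonical tensor factors, and we record each factor that comes from a normal $2$-subgroup by a \emph{frame}: a family of sets of three or five linear characters, each set bound by a single relation. This gives the following.

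\begin{theorem}\label{theo:main}
Let $G$ be a $p$-solvable group and $\varphi$ an irreducible Brauer character of $G$ with vertex $Q$. Then $\varphi$ has at most $|Q:[Q,Q]|$ lifts.
\end{theorem}

The bound is attained when $G$ is a $p$-group. Theorem \ref{theo:main} is the case $Z=1$ of a stronger statement, which also covers projective representations:

\begin{theorem}\label{theo:relative}
Keep the notation of Theorem \ref{theo:main}. Let $Z$ be a central $p$-subgroup of $G$ and let $\zeta\in\Irr(Z)$. Then at most $|Q:[Q,Q]Z|$ lifts of $\varphi$ lie over $\zeta$.
\end{theorem}

Section \ref{sec:known} collects the known results that we use. Frames are introduced in Section \ref{sec:frames}, and the main inequality for them is proved in Section \ref{sec:triples}. Section \ref{sec:structure} attaches frames to lifts, and Section \ref{sec:proof} proves Theorem \ref{theo:relative}. For odd $p$ all frames are empty and most of the work disappears; we include these primes because the same induction covers them.

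\medskip\noindent\textbf{Notation and terminology.} Modules are finite-dimensional, and a lift of a simple module means a lift of its Brauer character. We write $\Lin(H)$ for the group of linear characters of $H$. For a character $\theta$, the subgroup of elements represented by scalars is $Z(\theta)$. If $H$ acts on a set $A$, then $H_a$ is the stabilizer of $a$, $A^H$ is the set of fixed points and $kA$ is the permutation module. Relative traces are written $\Tr$, and traces of linear maps $\tr$. Our references for Clifford theory are \cite{I76,N98}, and for $\pi$-special characters \cite{I18}.

\section{Known results on $p$-solvable groups}\label{sec:known}

In the rest of the paper $G$ is $p$-solvable. For $p=2$ it is therefore solvable, by the Feit--Thompson theorem.

\begin{void}\label{void:vertices}
Let $S$ be a simple $kG$-module.

(i) The group $O_p(G)$ acts trivially on $S$ and lies in every vertex of $S$. If $S\cong\Ind_H^G X$, then $X$ is simple and its vertices are vertices of $S$. In particular $O_p(G)\leq H$.

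(ii) By a theorem of Huppert, one can choose $H$ and $X$ with $p\nmid\dim X$. The Sylow $p$-subgroups of $H$ are then vertices of $S$. Hence a vertex has order $|G|_p/(\dim S)_p$.

(iii) By Fong's dimension formula, the projective cover of $S$ has dimension $|G|_p(\dim S)_{p'}$. For (ii) and (iii) see \cite[Chapter 10]{N98}.
\end{void}

\begin{void}\label{void:extension}
Let $\pi$ be $\{p\}$ or $p'$, let $L$ be a normal $\pi$-subgroup of $G$, and let $\theta\in\Irr(L)$ be $G$-invariant. There is a central extension $\tilde G$ of $G$ by a cyclic $\pi$-group $\tilde Z$, containing $L$ as a normal subgroup, such that $\theta$ extends to some $\alpha\in\Irr(\tilde G)$; see \cite[Chapter 11]{I76}. By Gallagher's theorem, each $\chi\in\Irr(G)$ over $\theta$ is $\alpha\chi^*$ for a unique $\chi^*\in\Irr(\tilde G/L)$. All these $\chi^*$ lie over the same character of $\tilde Z$. If $\pi=p'$, the same holds for irreducible Brauer characters; see \cite[Chapter 8]{N98}.
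\end{void}

\begin{lemma}\label{lem:brick}
Let $p=2$, let $H\leq G$ and let $X$ be a simple $kH$-module. If $\End_{kG}(\Ind_H^GX)=k$, then $\Ind_H^GX$ is simple.
\end{lemma}

\begin{proof}
We use the following theorem of Dade and Isaacs; see \cite{I86} or \cite{I18}. Let $\pi$ be the set of odd primes and $\delta:H\to\{\pm1\}$ the standard sign character of $H$ in $G$. If $\beta\in\Irr(H)$ is $\pi$-special and $\Ind_H^G(\delta\beta)$ is irreducible, then this character belongs to the set $D_\pi(G)$, all of whose members are lifts of irreducible Brauer characters.

By \ref{void:vertices} (ii) we may assume that $\dim X$ is odd. Then $X$ has a $\pi$-special lift $\beta$; see \cite[Chapter 3]{I18}. A lattice affording $\delta\beta$ reduces to $X$. The endomorphism ring of the induced lattice has rank at most $\dim\End_{kG}(\Ind_H^GX)=1$. So $\Ind_H^G(\delta\beta)$ is irreducible, and the theorem applies.
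\end{proof}

\begin{lemma}\label{lem:odd}
Let $p$ be odd, and let $\chi\in\Irr(G)$ with $\chi^0$ irreducible. Then the irreducible constituents of $\chi$ on a normal $p$-subgroup $M$ are linear.
\end{lemma}

\begin{proof}
Induce $\chi$ from a primitive character of a subgroup $H$, and factor that character as $\alpha\beta$ with $\alpha$ $p$-special and $\beta$ $p'$-special \cite[Chapter 2]{I18}. By \cite[Lemma 2.1]{N11}, for odd $p$ a $p$-special character with irreducible reduction is linear. So $\alpha$ is linear. Finally $M\leq H$ by \ref{void:vertices} (i), and hence $M\leq\ker\beta$.
\end{proof}

\section{Frames}\label{sec:frames}

In this section $Y$ is a finite abelian $p$-group, written additively.

\begin{definition}\label{defi:frame}
For $p=2$, a \emph{frame} in $Y$ is a set $\FF=\{C_1,\dots,C_n\}$ of subsets of $Y$, with $n\geq0$, such that:
\begin{enumerate}[{\rm (a)}]
\item $C_i$ consists of $r_i\in\{3,5\}$ elements of order $2$ whose sum is zero;
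\item $U_i=\langle C_i\rangle$ has dimension $r_i-1$ over $\F_2$, and the sum $U=U_1+\dots+U_n$ is direct.
\end{enumerate}
For odd $p$, the only frame is the empty one.
\end{definition}

\begin{notation}
For a frame $\FF$ we put
$$U^\circ=\{u_1+\dots+u_n\mid u_i\in C_i\},\qquad \Sigma=\bigotimes_{i=1}^n(k\otimes_{\F_2}U_i),$$
and $s(u)=u_1\otimes\dots\otimes u_n\in\Sigma$ for $u=u_1+\dots+u_n\in U^\circ$. For the empty frame, $U^\circ=\{0\}$ and $\Sigma=k$. Objects attached to a frame $\FF'$ are written $U'$, $\Sigma'$, and so on.

For $x,x'\in\bigcup C_i$, put $b(x,x')=1$ if $x$ and $x'$ are distinct elements of the same $C_i$, and $b(x,x')=0$ otherwise. Since the $r_i$ are odd, this defines a nondegenerate alternating form $b$ on $U$. If a group acts on $Y$ and permutes the $C_i$, then it preserves $b$ and acts on $\Sigma$, and $b$ makes $\Sigma$ a self-dual module.
\end{notation}

\begin{lemma}\label{lem:independent}
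Let $p=2$, let $\FF,\FF'$ be frames in $Y$, and let $y,y'\in Y$. Put $A=y+U^\circ$ and $A'=y'+U'^\circ$.
\begin{enumerate}[{\rm (i)}]
\item If $A=A'$, then $y=y'$ and $\FF=\FF'$.
\item The vectors $s(v-y)\otimes s'(v-y')\in\Sigma\otimes\Sigma'$, for $v\in A\cap A'$, are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sum of the elements of $A$ is $|A|y$, and $|A|$ is odd. So $A$ determines $y$. For $x\in Y$, the ratio $|A\cap(A+x)|/|A|$ is zero unless $x=\sum x_i$, where each $x_i$ is zero or a sum of two distinct elements of $C_i$. In that case it is $\prod_{x_i\neq0}(2/r_i)$. Hence the set $D$ of elements with ratio $2/3$ or $2/5$ consists of the sums of two distinct elements of one $C_i$. Join $x,x'\in D$ when $x+x'\in D$. The connected components of this graph span the $U_i$, and $C_i$ is the projection of $A-y$ to $U_i$.

(ii) Fix $v\in A\cap A'$ and write $v-y=\sum u_i$ and $v-y'=\sum u_j'$. The set $\{u_i+x\mid x\in C_i,\ x\neq u_i\}$ is a basis of $U_i$, and there is a similar basis of each $U_j'$. Any $a$ bases of the first kind and $a'$ of the second kind span a space of dimension at least $2\max(a,a')\geq a+a'$. By Rado's theorem on independent transversals \cite{R}, we can choose one vector $w_i$ or $w_j'$ from each basis so that the chosen vectors are linearly independent.

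Let $\ell_i$ be the linear form on $U_i$ which is $1$ on $u_i$ and $u_i+w_i$, and $0$ on the rest of $C_i$. Define $\ell_j'$ likewise. The tensor product of all these forms is nonzero on the vector attached to $x\in A\cap A'$ exactly when $x-v$ lies both in the span of the $w_i$ and in the span of the $w_j'$. This happens only for $x=v$.
\end{proof}

\begin{void}\label{void:patterns}
Let $p=2$. Suppose that a solvable group $T$ acts on $Y$, that it stabilizes $\FF$, and that $\Sigma$ is a simple $kT$-module. Let $T_i$ be the stabilizer of $C_i$. Then $k\otimes U_i$ is a simple $kT_i$-module. Indeed, the conjugates of a proper nonzero submodule, tensored with the remaining factors, would give such a submodule of $\Sigma$.

A solvable subgroup of $S_5$ is either a Frobenius group of order $20$ or lies in $S_4$, $S_3\times S_2$ or a dihedral group of order $10$. In the latter cases its simple modules over $k$ have dimension at most $2$. The proper subgroups of $S_3$ are abelian. So $T_i$ induces on $C_i$ a Frobenius group of order $r_i(r_i-1)$. Let $\Delta_i$ be its normal subgroup of order $r_i$.

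A \emph{pattern} is a tuple $(\lambda_1,\dots,\lambda_n)$ of nontrivial homomorphisms $\lambda_i:\Delta_i\to k^\times$. Let $\Pi$ be the set of patterns. The eigenspaces of $\prod\Delta_i$ on $\Sigma$ are lines indexed by $\Pi$, and $T$ permutes them transitively. As $|\Pi|$ is a power of $2$, every Sylow $2$-subgroup $P$ of $T$ is transitive on $\Pi$, and $\Res_P^T\Sigma\cong k\Pi$.
\end{void}

\begin{lemma}\label{lem:patterns}
Keep the hypotheses of \ref{void:patterns}.
\begin{enumerate}[{\rm (i)}]
\item Every subgroup $J\leq T$ with $\End_{kJ}(\Sigma)=k$ is transitive on $U^\circ$. A Sylow $2$-subgroup of $T$ fixes exactly one point of $U^\circ$.
\item Let $P$ be a $2$-subgroup of $T$ which is transitive on $\Pi$, and let $Q$ be the stabilizer in $P$ of a pattern $\varepsilon$. Then $|P:Q[P,P]|\leq|(U^\circ)^Q|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:independent} (ii), $kU^\circ$ embeds in $\Sigma\otimes\Sigma\cong\End_k(\Sigma)$. This gives the first claim. A Sylow $2$-subgroup has a fixed point because $|U^\circ|$ is odd. It has only one, since its fixed space on $\Sigma$ is a line and no two of the vectors $s(u)$ are proportional.

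(ii) For $r\in\{3,5\}$, let $I_r=\{i\mid r_i=r\}$ and let $c_r$ be the number of $Q$-orbits on $I_r$. A $2$-element of $T_i$ which fixes a nontrivial character of $\Delta_i$ acts trivially on $C_i$. Hence $|(U^\circ)^Q|=3^{c_3}5^{c_5}$.

Put $\bar P=P/Q[P,P]$, and define $f:\Pi\to\bar P$ by $f(g\varepsilon)=\bar g$ for $g\in P$. Let $\sigma_i$ be the permutation of $\Pi$ which squares the $i$th entry. The $\sigma_i$ commute, have order $r_i-1$ and generate a transitive group, and $g\sigma_ig^{-1}=\sigma_{g(i)}$. Put $a_i=f(\sigma_i\varepsilon)$. Then
$$f(\sigma_ig\varepsilon)=\bar g\,a_{g^{-1}(i)}\qquad(g\in P).$$
So the $a_i$ generate $\bar P$, and $a_i$ depends only on the $Q$-orbit of $i$. Moreover, for $\lambda\in\Lin(\bar P)$, the function $\lambda\circ f$ is an eigenvector of $\sum_{i\in I_r}\sigma_i$ with eigenvalue $\sum_{i\in I_r}\lambda(a_i)$. This number is therefore a sum of $(r-1)$th roots of unity. Applying Galois automorphisms, we see that the multiset $(a_i)_{i\in I_r}$ is stable under $a\mapsto a^t$ whenever $t\equiv1\pmod{r-1}$.

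If $a$ has exactly $h$ distinct powers $a^t$ of this kind, then the order of $a$ is at most $(r-1)h\leq(r-1)^h$. There are at most $c_r$ distinct elements $a_i$ with $i\in I_r$, so they generate a group of order at most $(r-1)^{c_r}$. Hence $|\bar P|\leq2^{c_3}4^{c_5}$.
\end{proof}

\section{Triples and their weights}\label{sec:triples}

Let $G$ act on a finite abelian $p$-group $Y$, and fix a simple $kG$-module $S$.

\begin{definition}
A \emph{triple} for $S$ in $Y$ is $d=(\FF,y,B)$, where $\FF$ is a frame in $Y$, $y\in Y$, and $B$ is a module (taken up to isomorphism) for the stabilizer $T$ of $(\FF,y)$ in $G$, such that
$$\Ind_T^G(\Sigma\otimes B)\cong S.$$
We put $A_d=y+U^\circ$. The group $G$ acts on triples by conjugation.
\end{definition}

In a triple, both $\Sigma$ and $B$ are simple, so $T$ is transitive on $A_d$.

A \emph{$Y$-graded} $kG$-module is a $kG$-module $E=\bigoplus_{v\in Y}E_v$ with $gE_v=E_{gv}$. These modules satisfy the Krull--Schmidt theorem. If $H\leq G$, $A\subseteq Y$ is $H$-stable and $X$ is a $kH$-module, then $\Ind_H^G(kA\otimes X)$ is $Y$-graded, with $g\otimes a\otimes x$ in degree $ga$. We put
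$$E_d=\Ind_T^G(kA_d\otimes\Sigma\otimes B).$$
This module is supported on one $G$-orbit, and $(E_d)_v\cong\Ind_{T_v}^{G_v}(\Sigma\otimes B)$ for $v\in A_d$.

\begin{proposition}\label{prop:head}
For $v\in A_d$, the module $R_{d,v}=\Ind_{T_v}^{G_v}B$ is simple, and it is the head of $(E_d)_v$. In particular, $E_d$ is an indecomposable $Y$-graded module.
\end{proposition}

\begin{proof}
For the empty frame, $G_v=T$ and there is nothing to prove. So let $p=2$. Let $d'=(\FF',y',B')$ be a triple with $v\in A_{d'}$, and put $J=T\cap T'$. By Lemma \ref{lem:independent} (ii), the permutation module $k[Jv]$ embeds in $\Hom_k(\Sigma,\Sigma')$. Tensoring with $\Hom_k(B,B')$ and taking $J$-fixed points gives an injection
$$\Hom_{kJ_v}(B,B')\hookrightarrow\Hom_{kJ}(\Sigma\otimes B,\Sigma'\otimes B').$$
Take $d'={}^gd$ with $g\in G_v$. By Mackey's formula for $\End_{kG}(S)=k$, the right side is zero if $g\notin T$, and one-dimensional if $g=1$. Mackey's formula for $R_{d,v}$ now gives $\End_{kG_v}(R_{d,v})=k$.

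Write $B=\Ind_H^TX$ with $\dim X$ odd. Then $\Sigma\otimes X$ is a simple $kH$-module, so $H$ is transitive on $A_d$ and $T=HT_v$. Therefore
\begin{equation}\label{eq:odd-inducer}
R_{d,v}\cong\Ind_{H_v}^{G_v}X,\qquad (E_d)_v\cong\Ind_{H_v}^{G_v}(\Sigma\otimes X).
\end{equation}
To apply Lemma \ref{lem:brick} we need $X$ to be simple over $H_v$. By \eqref{eq:odd-inducer}, its endomorphism ring over $H_v$ is $k$, and $|H:H_v|$ is odd. Let $\beta$ be the $2'$-special lift of $X$. Its restriction to $H_v$ is irreducible, by the rank argument in Lemma \ref{lem:brick}. By Isaacs' restriction theorem \cite[Theorem A]{I86}, for $2\notin\pi$ an irreducible restriction of a $\pi$-special character is $\pi$-special. Since $2'$-special characters have irreducible reduction, $X$ is simple over $H_v$. Hence $R_{d,v}$ is simple by Lemma \ref{lem:brick}.

The group $H_v$ contains a Sylow $2$-subgroup of $H$, over which $\Sigma\cong k\Pi$ has a simple head. Since $\Sigma$ is self-dual and $H_v$ fixes $s(v-y)$, the head of $\Sigma$ over $H_v$ is trivial. So $\Sigma$ is a quotient of the projective cover $\mathcal P$ of the trivial $kH_v$-module, which has dimension $|H_v|_2$. The projective module $\Ind_{H_v}^{G_v}(\mathcal P\otimes X)$ maps onto $R_{d,v}$ and has dimension $|G_v|_2(\dim R_{d,v})_{2'}$. By \ref{void:vertices} (iii) it is the projective cover of $R_{d,v}$. It also maps onto $(E_d)_v$.
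\end{proof}

\begin{proposition}\label{prop:injective}
If $E_d\cong E_{d'}$ as $Y$-graded modules, then $d$ and $d'$ are conjugate.
\end{proposition}

\begin{proof}
After conjugating $d'$, there is some $v\in A_d\cap A_{d'}$. For odd $p$ we get $y=v=y'$ and $B\cong B'$. So let $p=2$. Choose $(H,X)$ and $(H',X')$ for $d$ and $d'$ as in \eqref{eq:odd-inducer}. By Proposition \ref{prop:head} we may identify $\Ind_{H_v}^{G_v}X$ with $\Ind_{H_v'}^{G_v}X'$. In particular $|H|_2=|H'|_2$, and then $\dim\Sigma=\dim\Sigma'$, by comparing the $2$-parts of the two expressions for $\dim S$.

$\bullet$ We first relate $X$ and $X'$. Let $e$ and $e'$ be the projections of the common induced module onto $1\otimes X$ and $1\otimes X'$. Then
$$\sum_{g\in G_v/H_v'}\tr(e\cdot{}^ge')=\tr(e)=\dim X\neq0\quad\text{in }k,$$
and the terms are constant on $H_v$-orbits. So some orbit of odd length has a nonzero term. Conjugating $d'$ within $G_v$, we may assume that $\tr(ee')\neq0$ and that $|H_v:J_v|$ is odd, where $J=H\cap H'$. Thus $J_v$ contains a common Sylow $2$-subgroup $P$ of $H$ and $H'$.

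The projections give $kJ_v$-homomorphisms $f:X\to X'$ and $f':X'\to X$ with $\tr(f'f)\neq0$. Put $\tilde f=\Tr_{J_v}^J(f)$. By Lemma \ref{lem:patterns} (i), $v$ is the only fixed point of $P$ on $Jv\subseteq A_d$. Hence $\tr(f'\tilde f)=\tr(f'f)$, and so $\tilde f\neq0$. By Mackey's formula, $\Tr_J^G$ embeds $\Hom_{kJ}(\Sigma\otimes X,\Sigma'\otimes X')$ in $\End_{kG}(S)=k$. It follows that
\begin{equation}\label{eq:one-dim}
\dim\Hom_{kJ}(\Sigma,\Sigma')\leq1.
\end{equation}

$\bullet$ Next we show that $\Sigma\cong\Sigma'$ as $kJ$-modules. By Lemma \ref{lem:independent} (ii), the element
$$\phi=\sum_{x\in Jv}s(x-y)\otimes s'(x-y')$$
is a nonzero $kJ$-homomorphism $\Sigma\to\Sigma'$. It factors through $k[Jv]$. Regard $\phi$ as a matrix indexed by pairs of patterns. By \eqref{eq:one-dim}, its nonzero entries lie in a single $J$-orbit, so $\phi$ is a relative trace from the stabilizer $J_1$ of one nonzero entry. Then the nonzero scalar $\Tr_J^G(\phi\otimes\tilde f)$ is a relative trace from $J_1$. By Higman's criterion, $J_1$ contains a vertex $Q$ of $S$.

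By \ref{void:vertices} (ii), $|Q|=|P|/\dim\Sigma$. Every Sylow $2$-subgroup $P_1$ of $J$ containing $Q$ is transitive on both sets of patterns, so both $\Sigma$ and $\Sigma'$ restrict to $k[P_1/Q]$. They are therefore indecomposable trivial source $kJ$-modules with vertex $Q$. Put $\bar N=N_J(Q)/Q$. By \cite[Theorem 3.2]{Br}, their Brauer quotients $\Sigma(Q)$ and $\Sigma'(Q)$ are indecomposable projective $k\bar N$-modules, and determine them. The dimension of these quotients is $|N_{P_1}(Q):Q|$. It is also divisible by $|\bar N|_2$, so it equals $|\bar N|_2$, for every choice of $P_1$.

Each $Q$-fixed point of $Jv$ is fixed by some such $P_1$. So all orbits of $\bar N$ on $(Jv)^Q$ have odd length. The map $\phi(Q)$ is nonzero, because $Q$ fixes a nonzero entry of $\phi$, and it factors through $k[(Jv)^Q]$. Hence some nonzero map $\Sigma(Q)\to\Sigma'(Q)$ factors through $k[\bar N/\bar P]$, where $\bar P$ is a Sylow $2$-subgroup of $\bar N$.

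Let $D$ be the head of $\Sigma(Q)$. Its composition multiplicity in $k[\bar N/\bar P]$ is $\dim\Hom_{k\bar P}(\Sigma(Q),k)=1$. Like every simple module, $D$ is both a submodule and a quotient of $k[\bar N/\bar P]$. So it is a direct summand whose complement has no composition factor $D$. The image of our map is therefore $D$. Thus $\Sigma'(Q)$ has socle $D$, which gives $\Sigma'(Q)\cong\Sigma(Q)$ and $\Sigma'\cong\Sigma$.

$\bullet$ Now \eqref{eq:one-dim} says that $\End_{kJ}(\Sigma)=k=\End_{kJ}(\Sigma')$. By Lemma \ref{lem:patterns} (i), $A_d=Jv=A_{d'}$. By Lemma \ref{lem:independent} (i), $(\FF,y)=(\FF',y')$, and so $T=T'$. Finally $\tilde f$ gives a nonzero homomorphism $\Ind_H^TX\to\Ind_{H'}^TX'$, whence $B\cong B'$.
\end{proof}

\begin{notation}\label{not:weight}
Let $Z$ be a central $p$-subgroup of $G$, and $M$ a normal $p$-subgroup containing $Z$. From now on $Y=\Lin(M/Z)$, still written additively. For a $p$-subgroup $Q\geq M$ and a subset $A\subseteq Y$, put
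$$n(Q,A)=|\{x\in\Lin(Q)\mid x_M\in A\}|.$$
The \emph{weight} of a triple $d=(\FF,y,B)$ is $w(d)=n(Q_d,A_d)$, where $Q_d\leq T$ is a vertex of $\Sigma\otimes B$. This does not depend on the choice of $Q_d$. For a $G$-invariant frame $\FF$, let $W(S,\FF)$ be the sum of the weights of the conjugacy classes of triples for $S$ with frame $\FF$.

Let $N\geq M$ be another normal $p$-subgroup. Put $Y^+=\Lin(N/Z)$, and let ${\rm res}:Y^+\to Y$ be restriction. A frame $\FF^+$ in $Y^+$ is \emph{above} $\FF$ if it is a disjoint union of two frames, of which ${\rm res}$ maps the first isomorphically onto $\FF$ and kills the second.
\end{notation}

\begin{proposition}\label{prop:volume}
Keep Notation \ref{not:weight}. Then $\sum w(d^+)\leq W(S,\FF)$, where $d^+$ runs over the conjugacy classes of triples for $S$ in $Y^+$ whose frame is above $\FF$.
\end{proposition}

\begin{proof}
Fix a vertex $Q$ of $S$. For a $kQ$-module $X$, let $\mu(X)$ be the number of summands with vertex $Q$ in a decomposition of $X$ into indecomposables. Then $\mu(S)>0$. For a $Y^+$-graded $kG$-module $E$, put
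$$\nu(E)=\sum_{x\in\Lin(Q/Z)}\mu(E_{x_N}).$$
This is additive on direct sums. Suppose that $S\cong\Ind_H^GX$, that $Q_X$ is a vertex of $X$, and that $A\subseteq Y^+$ is $H$-stable. We claim that
\begin{equation}\label{eq:volume}
\nu\bigl(\Ind_H^G(kA\otimes X)\bigr)=\mu(S)\,n(Q_X,A).
\end{equation}
The component of degree $v$ is the sum of the spaces $g\otimes X$ over the cosets $gH$ with $v\in gA$. Only cosets fixed by $Q$ contribute to $\mu$. If such a coset has $\mu(g\otimes X)\neq0$, then $g^{-1}Qg$ lies in a vertex of $X$, and equals it by order. That coset therefore occurs for exactly $n(Q_X,A)$ characters $x$. The numbers $\mu(g\otimes X)$ add up to $\mu(S)$, which proves \eqref{eq:volume}.

Let $d^+=(\FF^+,y^+,B^+)$, with stabilizer $T^+$. Put $y={\rm res}(y^+)$ and $T=G_y\geq T^+$. As $\FF^+$ is above $\FF$, we have $\Sigma^+\cong\Sigma\otimes\Sigma''$ for a $kT^+$-module $\Sigma''$. So $d=(\FF,y,B)$, with $B=\Ind_{T^+}^T(\Sigma''\otimes B^+)$, is a triple in $Y$. Put $A={\rm res}^{-1}(A_d)$ and
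$$\hat E_d=\Ind_T^G(kA\otimes\Sigma\otimes B)\cong\Ind_{T^+}^G(kA\otimes\Sigma^+\otimes B^+).$$
Since $A_{d^+}\subseteq A$, the $Y^+$-graded module $E_{d^+}$ is a direct summand of $\hat E_d$.

Now fix the class of $d$. By Propositions \ref{prop:head} and \ref{prop:injective}, the modules $E_{d^+}$ for the classes $d^+$ which give $d$ are indecomposable and pairwise nonisomorphic. Their direct sum is therefore a summand of $\hat E_d$. By \eqref{eq:volume}, their weights add up to at most $w(d)$. Summing over $d$ completes the proof.
\end{proof}

\section{Structure of lifts on normal $p$-subgroups}\label{sec:structure}

Keep Notation \ref{not:weight}, and fix $\zeta\in\Irr(Z)$.

\begin{definition}\label{defi:has-frame}
We say that $\theta\in\Irr(M)$ \emph{has the frame} $\FF$ if the following hold.
\begin{enumerate}[{\rm (a)}]
\item $Z(\theta)$ is the common kernel of the characters in $U$. Thus $V=M/Z(\theta)$ is dual to $U$, and we identify the two by means of $b$.
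\item For $g,h\in M$, the commutator $[g,h]$ is represented by the scalar $(-1)^{b(g,h)}$.
\end{enumerate}
For the empty frame this means that $\theta$ is linear. Let $\CC(\FF)$ be the set of characters in $\Irr(M)$ which lie over $\zeta$ and have the frame $\FF$.
\end{definition}

A character $\theta\in\CC(\FF)$ vanishes exactly outside $Z(\theta)$, so its stabilizer in $Y$ under multiplication is $U$. If also $\theta'\in\CC(\FF)$, then $[M,M]Z$ lies in the kernel of $\theta'\bar\theta$, so $\theta'$ is the product of $\theta$ with an element of $Y$. Hence $Y/U$ acts regularly on $\CC(\FF)$, unless this set is empty.

\begin{proposition}\label{prop:structure}
Let $p=2$. Suppose that $\theta\in\Irr(M)$ is $G$-invariant and lies under some $\chi\in\Irr(G)$ with $\chi^0$ irreducible. Let $\alpha$ be an extension of $\theta$ as in \ref{void:extension}.
\begin{enumerate}[{\rm (i)}]
\item $\theta$ is homogeneous on every normal subgroup of $G$ contained in $M$.
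\item $\theta$ has a $G$-invariant frame.
\item For every such frame, $\alpha^0$ is the Brauer character of $\Sigma$ times a linear character. In particular, $\chi$ is a lift of $\Sigma\otimes B$ for some $kG$-module $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Otherwise $\chi$ is induced from the stabilizer of a constituent. Since $M$ is transitive on the constituents, this stabilizer does not contain $M$, contrary to \ref{void:vertices} (i).

(ii) By (i), every characteristic abelian subgroup of $\bar M=M/\ker\theta$ is central. If $\bar M$ had class at least $3$, the next-to-last nontrivial term of its lower central series would be abelian and noncentral. So the class is at most $2$. If $V=M/Z(\theta)$ had exponent $2^e>2$, the preimage in $\bar M$ of its subgroup of $2^{e-1}$th powers would be abelian and noncentral. So $V$ is an $\F_2$-space. Commutators define a nondegenerate $G$-invariant alternating form on $V$, and $\theta(1)^2=|V|$. By (i), no nonzero $G$-invariant subspace is totally isotropic.

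Consider any orthogonal decomposition $V=V_1\perp\dots\perp V_n$ into nonzero subspaces permuted by $G$. Let $M_i\leq M$ be the preimage of $V_i$, and $G_i$ its normalizer. Let $X$ be a module over $K$ affording $\alpha$. The image of $M_i$ spans a full matrix algebra $\mathfrak A_i$ of dimension $|V_i|$, and $\End_K(X)=\bigotimes\mathfrak A_i$. The character $\theta$ restricts to a multiple of some $\theta_i\in\Irr(M_i)$. The group $G_i$ acts on $\mathfrak A_i$ by conjugation through an extension $\alpha_i$ of $\theta_i$, as in \ref{void:extension}.

A lattice affording $\alpha_i$ gives a $G_i$-stable full matrix algebra over $\O$ in $\mathfrak A_i$. Choose one for each $G$-orbit of indices and transport it by $G$. The tensor product of these orders is the endomorphism ring of a lattice in $X$. This lattice is stable, because an element of finite order which maps a lattice to a scalar multiple fixes it. Writing $\bar X$ and $\bar X_i$ for the reductions of the lattices, we obtain an isomorphism
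\begin{equation}\label{eq:tensor}
\End_k(\bar X)\cong\bigotimes_{i=1}^n\End_k(\bar X_i)
\end{equation}
of algebras with $G$-action. Since $\chi=\alpha\chi^*$, the module $\bar X$ is simple. So the left side has no proper nonzero $G$-stable right ideal, and it follows that every $\bar X_i$ is simple.

Let $\Gamma_i$ be the image of $G_i$ in $\Sp(V_i)$. An element of $G_i$ which is trivial on $V_i$ multiplies the elements of $M_i$ in $\mathfrak A_i$ by a linear character of $V_i$, so it acts on $\mathfrak A_i$ like an element of $M_i$. As $M_i$ acts trivially on $\bar X_i$, we can regard $\bar X_i$ as an irreducible projective representation of $\Gamma_i$.

Now choose the decomposition with $n$ maximal. The argument of the first paragraph, applied to $\alpha_i$, shows that all $\Gamma_i$-submodules of $V_i$ are nondegenerate. By maximality $V_i$ is simple. A minimal normal subgroup $\Delta$ of $\Gamma_i$ is then elementary abelian of odd order. Its homogeneous components on $V_i$, each grouped with its dual, form an orthogonal decomposition permuted by $\Gamma_i$. By maximality there is only one summand. So $\Delta$ has prime order $r$ and fixes no nonzero vector.

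Lift a generator of $\Delta$ to an element of odd order, and rescale the matrix representing it in $\alpha_i$ to a matrix $c$ of order $r$. Put $m=\theta_i(1)$. For $0<j<r$, conjugation by $c^j$ permutes the $|V_i|$ lines of $\mathfrak A_i$ spanned by elements of $M_i$, and fixes only the line of scalars. Hence $|\tr(c^j)|^2=1$. By Clifford's theorem for $\bar X_i$, the group $\Gamma_i$ permutes the eigenspaces of $c$ in $\bar X_i$ transitively. Their common dimension divides the unit $\tr(c)$, so it is $1$. Summing $|\tr(c^j)|^2$ over $0\leq j<r$ gives $m^2+r-1=rm$, that is, $r=m+1$.

The group $\Gamma_i$ acts on the $r$th roots of unity by affine maps, whose linear parts are given by its action on $\Delta$. It is transitive on the $r-1$ eigenvalues of $c$ and fixes the remaining root. So it induces every automorphism of $\Delta$. All nontrivial characters of $\Delta$ therefore occur in $k\otimes V_i$, which gives $m=r-1\leq\dim V_i=2\log_2m$. Hence $(m,r)$ is $(2,3)$ or $(4,5)$.

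In the first case put $C_i=V_i\setminus\{0\}$. In the second case, identify $V_i$ with the even subsets of a set of size $6$, modulo complements, so that $\Sp(V_i)=S_6$. The group $\Gamma_i$ normalizes the subgroup generated by a $5$-cycle, so it fixes a unique point. Let $C_i$ consist of the five pairs containing that point. In both cases $C_i$ spans $V_i$, has sum zero, and consists of pairwise nonorthogonal vectors. Identifying $V$ with $\Lin(V)\leq Y$ by the commutator form, we obtain the required frame.

(iii) Apply \eqref{eq:tensor} to the decomposition given by the frame. Then $\Gamma_i$ is a solvable subgroup of ${\rm Sym}(C_i)$ with an irreducible projective representation $\bar X_i$ of dimension $r_i-1$. Its Sylow subgroups for odd primes are cyclic, so $H^2(\Gamma_i,k^\times)=0$. By the list in \ref{void:patterns}, $\Gamma_i$ is the Frobenius group of order $r_i(r_i-1)$, whose only simple module of dimension $r_i-1$ is $k\otimes U_i$. So $\End_k(\bar X)\cong\End_k(\Sigma)$ as algebras with $G$-action. The claim follows from the Skolem--Noether theorem.
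\end{proof}

\section{Proof of Theorem \ref{theo:relative}}\label{sec:proof}

Keep Notation \ref{not:weight} and Definition \ref{defi:has-frame}. For a $G$-invariant frame $\FF$ in $Y$, let $\LL(S,\FF)$ be the set of lifts of $S$ which lie over some member of $\CC(\FF)$.

\begin{proposition}\label{prop:induction}
We have $|\LL(S,\FF)|\leq W(S,\FF)$.
\end{proposition}

\begin{proof}
We use induction on
$$\bigl(|G:Z(G)|_{p'},\ |G:M|_p,\ |M:Z|\bigr),$$
ordered lexicographically. The first entry does not increase on passing to a subgroup containing $Z(G)$, to a quotient, or to a central extension by a $p$-group. We may assume that $\LL(S,\FF)\neq\emptyset$.

If $\chi\in\LL(S,\FF)$ lies over $\theta\in\CC(\FF)$, then its Clifford correspondent over $\theta$ has irreducible reduction. By Proposition \ref{prop:structure} (iii), or trivially for odd $p$,
\begin{equation}\label{eq:factor}
S\cong\Sigma\otimes B_\chi,\quad\text{where $B_\chi$ is induced from $G_\theta$.}
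\end{equation}

\medskip\noindent\emph{Step 1. We may assume that $M=O_p(G)$.}

Suppose that $N=O_p(G)>M$. Let $\chi\in\LL(S,\FF)$, and let $\theta^+\in\Irr(N)$ lie under $\chi$. We claim that $\theta^+$ has a $G_{\theta^+}$-invariant frame $\FF^+$ above $\FF$. For odd $p$ this is Lemma \ref{lem:odd}. For $p=2$, apply Proposition \ref{prop:structure} to $G_{\theta^+}$. The restriction of $\theta^+$ to $M$ is a multiple of some $\theta\in\CC(\FF)$, so $V=M/Z(\theta)$ is a nondegenerate invariant subspace of $N/Z(\theta^+)$. On the preimage of $V^\perp$, the character $\theta^+$ is also homogeneous, and its constituent has an invariant frame. The union of that frame and $\FF$, in $\Lin(V^\perp)\oplus\Lin(V)$, is the required $\FF^+$.

Thus $\chi$ is induced from a member of $\LL(S_1,\FF^+)$, where $S_1$ is a simple module for the stabilizer of $\FF^+$ which induces $S$. Apply the induction hypothesis to these stabilizers, with $N$ in place of $M$. Sum over representatives $\FF^+$ of the $G$-orbits of frames above $\FF$, and over the modules $S_1$. This gives $|\LL(S,\FF)|\leq\sum w(d^+)$, with the sum as in Proposition \ref{prop:volume}. That proposition finishes this case.

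\medskip\noindent\emph{Step 2. We may assume that $L=O_{p'}(G)$ is central.}

Suppose not, and let $\tau\in\Irr(L)$ lie under $S$. The group $L$ centralizes $M$, so it acts trivially on $Y$, and $M\leq G_\tau$. Apply \ref{void:extension} to $G_\tau$ and $\tau$. This gives a central extension $\tilde G$ and an extension $\alpha$ of $\tau$, which we may choose with determinant of $p'$-order. The Sylow $p$-subgroup of the preimage of $M$ is a copy of $M$. It acts by scalars in $\alpha$, hence trivially. So $M$ and $Z$ can be viewed in $G^*=\tilde G/L$, and $|G^*:Z(G^*)|_{p'}<|G:Z(G)|_{p'}$.

Let $X$ be the simple module affording $\alpha^0$. There is a unique simple $kG^*$-module $S^*$ with $S\cong\Ind_{G_\tau}^G(X\otimes S^*)$. Every member of $\LL(S,\FF)$ is $\Ind_{G_\tau}^G(\alpha\chi^*)$ for some $\chi^*\in\LL(S^*,\FF)$. So $|\LL(S,\FF)|\leq W(S^*,\FF)$ by induction.

A triple $(\FF,y,B^*)$ for $S^*$ gives the triple
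$$\bigl(\FF,\ y,\ \Ind_{G_\tau\cap G_y}^{G_y}(X\otimes B^*)\bigr)$$
for $S$. It has the same weight, by \ref{void:vertices} (ii), because $p\nmid\dim X$. If two triples obtained in this way are conjugate, then by Clifford's theorem they are conjugate under $G_\tau$. The Clifford correspondence and \ref{void:extension} then show that the original triples are conjugate. So $W(S^*,\FF)\leq W(S,\FF)$.

\medskip\noindent\emph{Step 3. Choice of a normal subgroup.}

If $G=M\times L$, then $S$ and its lifts have degree $1$, so $\FF$ is empty and $|\LL(S,\FF)|\leq|Y|$. Each $y\in Y$ gives a triple of weight $1$, and we are done. So let $G>ML$. We claim that there is a normal subgroup $F$ of $G$ containing $M$, such that $F/M$ is a $p'$-group, $F\not\leq ML$, and one of the following holds:
\begin{enumerate}[{\rm (A)}]
\item $F$ acts trivially on $U$;
\item $p=2$, and $F$ stabilizes each $C_i$ and acts trivially on each module $B_\chi$ in \eqref{eq:factor}.
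\end{enumerate}
We use the Hall--Higman lemma: in a $p$-solvable group with $O_p=1$, the subgroup $O_{p'}$ contains its own centralizer. If $C_G(U)>ML$, it shows that $F/M=O_{p'}(C_G(U)/M)$ satisfies (A) and the other requirements.

Otherwise $C_G(U)=ML$, so $p=2$ and $n=|\FF|\geq1$. Let $D$ be the kernel of the action of $G$ on the set $\FF$. The group $G/M$ is transitive on $\Pi$, and $|\Pi|\geq2^n>(n!)_2$. So $D/M$ has even order. Let $u\in U^\circ$. By \ref{void:patterns}, $D_u$ induces a $2$-group on $U$, so $D_u=D_0\times L$ with $D_0$ a normal $2$-subgroup of $G_u$. As $|G:G_u|$ is odd, $D_0$ is a Sylow $2$-subgroup of $D$, and $D_0>M$.

By Proposition \ref{prop:head} for the triple $(\FF,0,B_\chi)$, the restriction of $B_\chi$ to $G_u$ is simple. Hence $D_0$ acts trivially on $B_\chi$, and so does its normal closure $D_1\leq D$. The group $D_1/M$ has even order and $O_2(D_1/M)=1$. So $F/M=O_{2'}(D_1/M)$ is noncentral and satisfies (B). This proves the claim.

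Let $H$ be a complement to $M$ in $F$, and put $M_1=[M,H]Z$. This is a normal subgroup of $G$. Moreover $M_1>Z$, since otherwise $H$ would centralize $M$ and lie in $L$. By coprime action,
$$Y=Y_1\oplus Y_0,\qquad Y_1=[Y,F],\qquad Y_0=C_Y(F)=\Lin(M/M_1).$$
We have $G=MN_G(H)$ and $M\cap N_G(H)=C_M(H)$, and every $y\in Y_1$ is trivial on $C_M(H)$. So $y$ extends to a linear character of $G_y$, trivial on $N_G(H)\cap G_y$. Multiplying by these extensions, we get
\begin{equation}\label{eq:split}
n(Q,A_1+A_0)=|A_1^Q|\cdot n(Q,A_0)
\end{equation}
for every $p$-subgroup $Q\geq M$ and all subsets $A_1\subseteq Y_1$ and $A_0\subseteq Y_0$.

\medskip\noindent\emph{Step 4. Case {\rm (A)}.}

Here $U\leq Y_0$, so each member of $\CC(\FF)$ restricts to a multiple of a linear character of $M_1$. The group $Y/Y_0\cong Y_1$ acts regularly on the set of these linear characters. By coprime action, exactly one of them, say $\eta$, is fixed by $F$. It is then fixed by $G$. So these characters are the $\eta_y=y_{M_1}\eta$ for $y\in Y_1$, and the stabilizer of $\eta_y$ is $G_y$.

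Let $y$ run over representatives of the $G$-orbits on $Y_1$, and let $S_y$ run over the simple $kG_y$-modules which induce $S$. Each member of $\LL(S,\FF)$ is induced from a lift of some $S_y$ lying over $\eta_y$. Apply the induction hypothesis to $G_y/\ker\eta_y$, with the image of $M_1$ as central subgroup. The role of $Y$ is now played by $Y_0$.

A triple $(\FF,y_0,B)$ for $S_y$ in $Y_0$ gives the triple $(\FF,y+y_0,B)$ for $S$ in $Y$. By \eqref{eq:split} with $A_1=\{y\}$, the two have the same weight. The class of the second determines $y$, $S_y$ and the class of the first. Hence $|\LL(S,\FF)|\leq W(S,\FF)$.

\medskip\noindent\emph{Step 5. Case {\rm (B)}.}

The group $F$ acts on $U_i$ either trivially or as $\Delta_i$. So $\FF$ is a disjoint union of $G$-invariant frames $\FF_{(1)}$ in $Y_1$ and $\FF_{(0)}$ in $Y_0$. We use the same subscripts for the attached objects; thus $\Sigma=\Sigma_{(1)}\otimes\Sigma_{(0)}$.

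Let $\chi\in\LL(S,\FF)$ lie over $\theta\in\CC(\FF)$. The kernel of an induced module lies in the inducing subgroup, so $F\leq G_\theta$ by \eqref{eq:factor}. Since $C_{Y/U}(F)=(Y_0+U)/U$, any two $F$-invariant members of $\CC(\FF)$ differ by an element of $Y_0$. They therefore have the same restriction to $M_1$. By Proposition \ref{prop:structure} (i), this restriction is a multiple of a single $\theta_1\in\Irr(M_1)$, which is $G$-invariant and independent of $\chi$.

The image of $M_1$ in $V=M/Z(\theta)$ is $[V,F]=U_{(1)}$, so $\theta_1$ has the frame obtained by restricting $\FF_{(1)}$. Apply \ref{void:extension} to $\theta_1$, and put $G^*=\tilde G/M_1$. By Proposition \ref{prop:structure} (iii), we may choose the extension $\alpha$ so that it is a lift of $\Sigma_{(1)}$. Write $\chi=\alpha\chi^*$. Then $\chi^*$ is a lift of a simple module $S^*$ with $\Sigma_{(1)}\otimes S^*\cong S$.

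Let $\tilde M$ be the preimage of $M$, and put $M^*=\tilde M/M_1$. Then $\Lin(M^*/\tilde Z)=Y_0$, and $\theta=\alpha_{\tilde M}\theta^*$ for some $\theta^*\in\Irr(M^*)$ under $\chi^*$. The preimage of $U_{(0)}\leq V$ in $\tilde M$ maps onto $M^*$. It commutes with $M_1$ in the representation affording $\theta$, so it acts by scalars in $\alpha$. Hence $\theta^*$ has the frame $\FF_{(0)}$. The induction hypothesis applies to $G^*$, with $M^*$ and $\tilde Z$ in place of $M$ and $Z$, and gives
$$|\LL(S,\FF)|\leq\sum_{S^*}W(S^*,\FF_{(0)}).$$

The central $2$-subgroup $\tilde Z$ acts trivially on simple modules. So a triple $d^*=(\FF_{(0)},y_0,B)$ for some $S^*$ gives a triple $d=(\FF,y_0,B)$ for $S$. The class of $d$ determines $S^*$ and the class of $d^*$. It remains to show that $w(d^*)\leq w(d)$.

Induce $B$ from a module of odd dimension of a subgroup of $G_{y_0}$. A Sylow $2$-subgroup of that subgroup is transitive on $\Pi=\Pi_{(1)}\times\Pi_{(0)}$. Inside it, let $P$ be the stabilizer of a pattern in $\Pi_{(0)}$, and let $Q\leq P$ be the stabilizer of a further pattern in $\Pi_{(1)}$. Then $P$ is transitive on $\Pi_{(1)}$. By \ref{void:vertices} (ii), $P$ is a vertex of $\Sigma_{(0)}\otimes B$ and $Q$ is a vertex of $\Sigma\otimes B$, both regarded as $kG_{y_0}$-modules. Put $A_0=y_0+U_{(0)}^\circ$. The kernel of the restriction map $\Lin(P)\to\Lin(Q)$ has order $|P:Q[P,P]|$. So Lemma \ref{lem:patterns} (ii) and \eqref{eq:split} give
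\begin{align*}
w(d^*)=n(P,A_0)&\leq|P:Q[P,P]|\cdot n(Q,A_0)\\
&\leq|(U_{(1)}^\circ)^Q|\cdot n(Q,A_0)=n(Q,U_{(1)}^\circ+A_0)=w(d).
\end{align*}
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:relative}]
Let $S$ afford $\varphi$. Take $M=Z$, so that $Y=0$, and let $\FF$ be empty. Then $\LL(S,\FF)$ is the set of lifts of $\varphi$ over $\zeta$. The only triple is $(\emptyset,0,S)$, and its weight is $|\Lin(Q/Z)|=|Q:[Q,Q]Z|$. Now apply Proposition \ref{prop:induction}.
\end{proof}

\begin{remark}
Consider again $G=\GL_2(3)$ and its simple module $S$ of dimension $2$, with $M=Q_8$ and $Z=1$. There are two triples for $S$. The triple $(\emptyset,0,S)$ has weight $1$ and accounts for the lift inflated from $S_3$. The other has as its frame the set of three nontrivial linear characters of $Q_8$. It has weight $3$ and accounts for the two faithful lifts. The weights add up to $|Q_8:[Q_8,Q_8]|=4$.
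\end{remark}

\end{document}
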